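\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large Limit Laws for Urn Models with Arbitrary Tenable Replacement Rules}

\bigskip
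\textbf{Abstract}
\end{center}
We study urn models with finitely many colors whose replacement rule may be random, unbalanced and reducible, and may remove balls of any color. The only structural requirement is tenability, that is, no count ever becomes negative. We first show that every such urn is the image, under an explicit nonnegative matrix, of an urn in which only the drawn ball can be removed. Assuming finite variances, we then find the rate and the limit of the count of every color. A count either vanishes eventually, or has a stationary limit, or converges to a positive finite limit after division by a power of $n$ and a power of $\log n$. We give a necessary and sufficient condition for the last convergence to be almost sure. When it fails, no scaling gives a strong law, and the limit in distribution is an explicit functional of independent squared Bessel processes. This already happens for a balanced nonrandom replacement matrix of order four. As a consequence, the count vector divided by $n$ converges almost surely for every tenable urn with finite variances in which all colors can be drawn.

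\section{Introduction}\label{sec: intro}

Take an urn whose balls come in $D$ colors, and let the row vector $C_n$ list the counts of the colors after $n$ trials. Counts are real numbers, and $C_0$ is nonrandom. Color $i$ has an \emph{activity} $a_i\ge0$ and a random \emph{replacement vector} $\xi_i\in\mathbb R^D$. Write $a$ for the column vector of activities. In each trial, color $i$ is selected with probability $a_iC_{n,i}/(C_na)$, and an independent copy of $\xi_i$ is added to $C_n$. If $C_na=0$, the urn stops and keeps its composition forever. A color with $a_i>0$ is called \emph{active}. Inactive colors can be used, for instance, to record how often the others are drawn. When all activities are one and the $\xi_i$ are nonrandom, they are the rows of the \emph{replacement matrix} $R$. The urn is \emph{balanced} if $\xi_ia$ is the same positive constant for all active $i$.

The entries of $\xi_i$ may be negative, so one condition is needed for the model to make sense.

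\begin{defn}
The urn is \emph{tenable} if, almost surely, all coordinates of $C_n$ are nonnegative for all $n$.
\end{defn}

\noindent We allow a tenable urn to stop, and we discard the colors which almost surely never appear. The basic question is how each count $C_{n,j}$ behaves as $n\to\infty$.

Most of the known answers concern urns in which nothing is removed, or only balls of the drawn color. The irreducible case goes back to \citet{AK}; see \citet{J04} for a thorough account. For balanced reducible urns, \citet{Gouet} proved the convergence of proportions, and \citet{BDM} found the rates of individual colors in the triangular case. \citet{DM} obtained the rates for every balanced matrix with nonnegative entries, through a recursion along its irreducible blocks. This left two restrictions, namely balance and nonnegativity. \citet{J24} removed balance for triangular urns with random replacements, and allowed removal of the drawn ball under further conditions. He showed by examples that a strong law can fail without such conditions, and raised the possibility of a theory for all urns.

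Much less is known when a draw can remove balls of other colors. Divisibility conditions for tenability appear in \citet{BP}, and \citet{DW} characterized tenable nonrandom schemes through submatrices of $R$ and the initial composition. In particular examples, one can glue balls into ``superballs'' and return to the classical setting \citep[Remark~4.2]{J04}. In general, the balls do not evolve independently in continuous time, and the urn has been handled by arguments which avoid the branching property; see \citet{Dean}. For general tenable urns, \citet{J20} proved the convergence of $C_n/n$ under balance and a simple dominant eigenvalue. The recent works of \citet{Des} and \citet{NP} also assume a form of balance.

This article settles the question for all tenable urns with finite variances. There are two main results.

The first, Theorem~\ref{thm: reduce}, says that superballs always exist. Every tenable urn can be written as $C_n=Z_n\Gamma$, where $\Gamma$ is a nonnegative matrix and $Z_n$ is an urn with at most $D$ colors in which only the drawn ball can be removed. The idea is to attach to each removable ball the largest amounts of the other colors that it and its descendants could ever take away. No moment assumption is needed here.

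The second, Theorems~\ref{thm: main} and~\ref{thm: strong}, classifies the behavior of every color. The rates follow the recursion of \citet{DM}, applied to the random set of colors of $Z_n$ that survive. A color which does not die out falls in one of three cases.
\begin{enumerate}
\item It grows exponentially in continuous time. Then it obeys a strong law, with a scaling of the form $n^\theta\log^\gamma n$.
\item It grows polynomially in continuous time. Then, scaled by a power of $\log n$ or of $n$, it converges in distribution to a positive functional of squared Bessel processes, some or all of which may reduce to linear functions. We determine exactly when this convergence is almost sure.
\item It stays tight and has a stationary limit, up to a periodicity which is possible in only one situation.
\end{enumerate}
In particular, $C_n/n$ converges almost surely whenever all colors are active (Corollary~\ref{cor: slln}). We do not study the convergence of moments, nor the distributions of the almost sure limits in the first case.

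Several tools are borrowed. The embedding in continuous time is that of \citet{AK}. Once the reduction is available, the exponential case is close to \citet{KS} and \citet{J24}; we include a short proof, since we need it for real counts and a random set of survivors. Squared Bessel limits for critical branching with immigration are due to \citet{WW} for one type and to \citet{IP} for primitive mean matrices. Decomposable critical processes were studied by \citet{FN} and, for two types with immigration, by \citet{BBP}.

Section~\ref{sec: reduce} gives the reduction. Section~\ref{sec: aux} sets up the embedding and the rate pairs, and Section~\ref{sec: rates} obtains the rates in continuous time. In Section~\ref{sec: main} we return to the urn, identify the limits and decide when they hold almost surely.

\section{Reduction to a branching urn}\label{sec: reduce}

\begin{defn}
A \emph{branching urn} is an urn whose colors, called \emph{types}, are of two kinds. The count of a \emph{permanent} type never decreases. A \emph{discrete} type is active and has an integer initial count and integer increments. Its count can decrease only when it is itself drawn, and then only by one.
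\end{defn}

\begin{thm}\label{thm: reduce}
For every tenable urn with $D$ colors, there are a branching urn $\{Z_n\}$ with at most $D$ types and a nonrandom matrix $\Gamma$ with nonnegative entries such that $\{Z_n\Gamma\}$ has the same law as $\{C_n\}$. The activity vector of the types is $b=\Gamma a$. The replacement vector $\eta_s$ of an active type $s$ is a linear image of a mixture of the $\xi_i$.
\end{thm}

\begin{proof}
Let $\cR\subset[0,\infty)^D$ be the union of the supports of all $C_n$. A \emph{move} of an active color $i$ is a point in the support of $\xi_i$. Neighborhoods of support points have positive probability, so
\begin{equation}\label{eq: move}
x\in\cR,\quad x_i>0,\quad v\text{ is a move of }i\quad\Longrightarrow\quad x+v\in\cR.
\end{equation}
Every color is positive somewhere on $\cR$. Hence every move is a difference of two points of $\cR$. Call an active color $i$ \emph{removable} if it has a move $u$ with $u_i<0$.

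\emph{Step 1: the removable colors.} Let $u$ be such a move and put $\ell_i=-u_i$. From any $x\in\cR$, the move $u$ can be repeated as long as the $i$-th coordinate is positive, and this coordinate cannot become negative. Therefore
\begin{equation}\label{eq: empty}
x_i/\ell_i\in\{0,1,2,\ldots\}\quad\text{and}\quad x+(x_i/\ell_i)u\in\cR\qquad\text{for all }x\in\cR.
\end{equation}
So the $i$-th coordinate of every move is a multiple of $\ell_i$. Applying this to two choices of $u$ shows that $\ell_i$ does not depend on the choice.

Suppose that an active color $k$ has a move $v$ with $v_i<0$. By~\eqref{eq: move}, $x_k=0$ at every point of $\cR$ where $x_i=0$. The point $x+(x_i/\ell_i)u$ in~\eqref{eq: empty} is of this kind. Hence $x_k=cx_i$ on all of $\cR$, where $c=-u_k/\ell_i$, and $c$ must be positive. Then $v_k=cv_i<0$, so $k$ is removable as well.

Divide the removable colors into \emph{groups}, two colors being in the same group if their coordinates are proportional on $\cR$. If $i$ and $k$ are in one group and $x_k=cx_i$, then $c\ell_i=-u_k$ is a positive multiple of $\ell_k$. By symmetry, $c\ell_i=\ell_k$. Thus, on the linear span of $\cR$, the functional $y_G(x)=x_i/\ell_i$ is the same for all $i$ in a group $G$. Put $y=(y_G)$. We have shown that, for a move $v$ of any color $k$, the vector $y(v)$ has integer coordinates and
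\begin{equation}\label{eq: y}
y_G(v)\ge-1\quad\text{if }k\in G,\qquad y_G(v)\ge0\quad\text{if }k\notin G.
\end{equation}

\emph{Step 2: the reserves.} Let $m$ be a vector of nonnegative integers indexed by the groups. Consider a finite, possibly empty, sequence $v^1,\ldots,v^p$ of moves of removable colors $k_1,\ldots,k_p$. Call it \emph{$m$-admissible} if, for each $l$, the coordinate of $m+y(v^1+\cdots+v^{l-1})$ at the group of $k_l$ is positive. By~\eqref{eq: y}, all these vectors, including the one obtained after the last move, are nonnegative. For a color $j$ which is not removable, define
\[
f_j(m)=\sup\{-(v^1+\cdots+v^p)_j:\ v^1,\ldots,v^p\text{ is $m$-admissible}\}\in[0,\infty].
\]
An $m$-admissible sequence followed by an $m'$-admissible one is $(m+m')$-admissible. Hence $f_j(m+m')\ge f_j(m)+f_j(m')$. By~\eqref{eq: move}, a $y(x)$-admissible sequence can be performed from $x\in\cR$, so $f_j(y(x))\le x_j$. Let $e_G$ be the unit vector of the group $G$, and put
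\[
\gamma_{Gj}=f_j(e_G),\qquad z_j(x)=x_j-\sum_Gy_G(x)\gamma_{Gj}.
\]
The two inequalities above show that $\gamma_{Gj}$ is finite and that $z_j\ge0$ on $\cR$.

We claim that
\begin{equation}\label{eq: z}
z_j(v)\ge0\qquad\text{for every move }v.
\end{equation}
First let $v$ be a move of a color in a group $G$. The move $v$, followed by an $(e_G+y(v))$-admissible sequence, is $e_G$-admissible. Therefore
\[
\gamma_{Gj}\ge-v_j+f_j(e_G+y(v))\ge-v_j+\gamma_{Gj}+\sum_{G'}y_{G'}(v)\gamma_{G'j},
\]
which is~\eqref{eq: z}. Next let $v$ be a move of a color $k$ which is not removable, and take $x\in\cR$ with $x_k>0$. As $v_k\ge0$, we have $x+pv\in\cR$ for all integers $p\ge0$. So $z_j(x)+pz_j(v)\ge0$ for all $p$, and~\eqref{eq: z} follows.

\emph{Step 3: the branching urn.} The discrete types are the groups, and the permanent types are the colors which are not removable. Let $\Phi=(y,z)$. Define $\Gamma_{Gi}=\ell_i$ for $i\in G$. For $j$ not removable, define $\Gamma_{Gj}=\gamma_{Gj}$ and $\Gamma_{jj}=1$. All other entries are zero. Then $\Phi(x)\Gamma=x$ on the span of $\cR$.

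Start from $Z_0=\Phi(C_0)$, with activities $b=\Gamma a$. When type $s$ is drawn, choose color $k$ with probability $\Gamma_{sk}a_k/b_s$ and add a copy of $\Phi(\xi_k)$. A color in a group $G$ can be chosen only when the type $G$ is drawn. So~\eqref{eq: y} and~\eqref{eq: z} show that this is a branching urn. Given $Z_n$, color $k$ is chosen with total probability $(Z_n\Gamma)_ka_k/(Z_n\Gamma a)$, and then $Z_n\Gamma$ changes by a copy of $\xi_k$. This is the transition rule of $\{C_n\}$.
\end{proof}

\begin{exmp}
Let $C_0=(0,0,1)$, and let $R$ have the rows $(-1,1,-1)$, $(0,-1,-1)$ and $(1,0,p)$, with $p\ge0$. A ball of color $2$ can remove one ball of color $3$. A ball of color $1$ can remove two, one of them through its descendant. So the discrete types are the packets $(1,0,2)$ and $(0,1,1)$, and the permanent count is $C_{n,3}-2C_{n,1}-C_{n,2}$. The urn is tenable exactly when $p\ge2$.
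\end{exmp}

\section{Notations and some auxiliary results}\label{sec: aux}

From now on we assume that $\E|\xi_i|^2<\infty$ for all active $i$, and we identify $C_n$ with $Z_n\Gamma$. Then $\E|\eta_s|^2<\infty$, where we put $\eta_s=0$ for inactive $s$. We add an inactive permanent type $*$, the \emph{counter}, which starts at zero and increases by one in each trial. It is also regarded as a color.

Throughout, $\eps$ is an arbitrary positive number, while $c$ and $\delta$ are suitable positive constants. The constants in almost sure $O(\cdot)$ bounds may be random. Subscripts which are sets of types denote subvectors and submatrices. We write $\cI f(t)=\int_0^tf(r)\,dr$, and $\cI^k$ for the $k$-fold iterate.

Let $J_s$ be independent compound Poisson processes of rate one whose jumps are distributed as $\eta_s$. The urn in continuous time is the solution of
\[
Z(t)=Z(0)+\sum_sJ_s(\Lambda_s(t)),\qquad\Lambda_s=b_s\,\cI Z_s;
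\]
see \citet[Chapter~6]{EK}. Its natural filtration is $\{\cF_t\}$. Put $N(t)=Z_*(t)$ and let $\tau_n$ be the time at which $N$ reaches $n$. Then $Z(\tau_n)$ is the branching urn after $n$ trials. There is no explosion, because $Z(\tau_n)=O(n)$.

Let $A$ be the matrix with rows $b_s\E\eta_s$. Its off-diagonal entries are nonnegative. Put $\Xi_s(u)=J_s(u)-u\E\eta_s$, $M_s(t)=\Xi_s(\Lambda_s(t))$ and $M=\sum_sM_s$. Then
\begin{equation}\label{eq: evolution}
Z(t)=Z(0)+\cI Z(t)A+M(t),\qquad\E Z(t)=Z(0)e^{tA}.
\end{equation}
For column vectors $v$ and $v'$, the martingales $Mv$ and $Mv'$ have predictable covariation $\sum_s\Lambda_s(t)\E[(\eta_sv)(\eta_sv')]$.

\begin{lem}\label{lem: levy}
Almost surely, $\Xi_s(u)=O(u^{1/2+\eps})$ and, as $U\to\infty$,
\[
\sup\{|\Xi_s(u)-\Xi_s(u')|:\ u,u'\le U,\ |u-u'|\le U^{2/3}\}=o(\sqrt U).
\]
\end{lem}

\begin{proof}
The first bound follows from the law of the iterated logarithm. For the second, it is enough to consider $U=2^k$. Put $l=2U^{2/3}$ and $p(x)=\Prob(\sup_{u\le l}|\Xi_s(u)|>x)$. Doob's inequality gives $p(x)\le cl/x^2$. The strong Markov property at the first passage over $x$ gives the Hoffmann-J\o rgensen inequality $p(3x)\le l\Prob(|\eta_s|>x)+p(x)^2$. Take $x=\eps\sqrt U$ and cover $[0,U]$ by $O(U^{1/3})$ half-overlapping intervals of length $l$. The supremum in the lemma exceeds $6x$ with probability $O(U\Prob(|\eta_s|>\eps\sqrt U)+U^{-1/3})$. This is summable in $k$, since $\E|\eta_s|^2<\infty$.
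\end{proof}

We say that $s$ \emph{feeds} $s'$ if $s\ne s'$ and $A_{ss'}>0$. The strongly connected components of this directed graph are called \emph{classes}. For a class $B$, the eigenvalue $\mu_B$ of $A_B$ with the largest real part is real and simple, and has positive left and right eigenvectors. All other eigenvalues have smaller real parts. If $B$ has more than one type, $\mu_B$ exceeds all diagonal entries of $A_B$ \citep[Chapter~2]{Seneta}. We call $\mu_B$ the \emph{character} of $B$, and denote by $\zeta_B$ a positive right eigenvector, extended by zeros outside $B$.

\begin{defn}
A class $B$ with $\mu_B=0$ is \emph{conservative} if $\eta_s\zeta_B=0$ almost surely for all $s\in B$. Otherwise it is \emph{diffusive}.
\end{defn}

A permanent type has $A_{ss}\ge0$. So a class with $\mu_B\le0$ either consists of discrete types, or is a single permanent type and is conservative. In a conservative class of discrete types, a ball whose weight $(\zeta_B)_s$ is minimal can only be replaced, within $B$, by exactly one ball of the same weight. By irreducibility all weights are then equal. Thus the balls of such a class move independently, as irreducible Markov chains on $B$.

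Let $\cS$ be the random set of types whose counts are positive at arbitrarily large times. For a set $S$, put $E_S=\{\cS=S\}$. A class in $S$ is a \emph{source} of $S$ if no other class in $S$ feeds it.

\begin{lem}\label{lem: survive}
Almost surely, an active type $s$ is in $\cS$ if and only if $\Lambda_s(\infty)=\infty$, and every type fed by a type of $\cS$ is in $\cS$. If $\Prob(E_S)>0$, then every source of $S$ either has a positive character or is conservative.
\end{lem}

\begin{proof}
If $\Lambda_s(\infty)<\infty$, then $s$ is drawn finitely often. So $Z_s$ is eventually nondecreasing and integrable, and hence eventually zero. If $\Lambda_s(\infty)=\infty$, then $s$ is drawn infinitely often, and each type which it feeds is added infinitely often. This proves the first statement.

For the second, note that the events $\Omega_{t_0}=\{Z_s(t_0)=0\text{ for all }s\notin S\}$ increase with $t_0$ and cover $E_S$. Let $B$ be a source. On $\Omega_{t_0}$, the process $e^{-\mu_Bt}Z(t)\zeta_B$, $t\ge t_0$, is a nonnegative martingale, so it converges. If $\mu_B<0$, this makes $\Lambda_s(\infty)$ finite for $s\in B$. If $B$ is diffusive, the martingale would have infinitely many jumps above a fixed size on $E_S$. Both cases are impossible.
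\end{proof}

The urn stops exactly when $\cS$ has no active type. We now fix a set $S$ which contains an active type and has $\Prob(E_S)>0$. A sequence $U_n$ converges \emph{stably} on $E_S$ to $U$, defined on an extension of the probability space, if $\E[V1_{E_S}f(U_n)]\to\E[V1_{E_S}f(U)]$ for all bounded $\cF_\infty$-measurable $V$ and all bounded continuous $f$. This implies convergence in distribution conditionally on $E_S$.

We may restart the process at a time $t_0$ on the event $\Omega_{t_0}$, and then let $t_0\to\infty$. So, in proving limit statements on $E_S$, \emph{we assume that only the types of $S$ exist, and that $Z(0)$ is nonrandom and nonzero on each source}.

The next definition is the recursion of \citet{DM}. Pairs are ordered lexicographically.

\begin{defn}\label{def: pair}
The \emph{rate pair} of a source $B$ is $(\mu_B,0)$. For any other class $B\subset S$, let $(\alpha,\kappa)$ be the largest rate pair among the classes of $S$ which feed $B$. The rate pair of $B$ is $(\alpha,\kappa)$ if $\mu_B<\alpha$, is $(\alpha,\kappa+1)$ if $\mu_B=\alpha$, and is $(\mu_B,0)$ if $\mu_B>\alpha$.

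The types with a given rate pair $(\alpha,\kappa)$ form a \emph{level} $K$. Its classes of character $\alpha$ are called \emph{leading}. If $\kappa\ge1$, then $K^-$ denotes the level $(\alpha,\kappa-1)$.
\end{defn}

By Lemma~\ref{lem: survive}, we always have $\alpha\ge0$.

\begin{lem}\label{lem: level}
For a level $K$ with rate pair $(\alpha,\kappa)$,
\[
e^{t(A_K-\alpha I)}=P_K+O(e^{-\delta t}),\qquad P_K=\sum_{B\text{ leading in }K}\zeta_B\pi_B.
\]
Here the $\pi_B$ are nonnegative left eigenvectors of $A_K$ with $\pi_B\zeta_{B'}=1_{\{B=B'\}}$, and $(\pi_B)_s>0$ exactly when $s\in K$ can be reached from $B$. The vector $\sum_B\pi_B$ is positive. If $\kappa\ge1$, right multiplication by $H_K=A_{K^-K}P_K$ maps positive row vectors to positive row vectors.
\end{lem}

\begin{proof}
Rate pairs do not decrease along the edges of the graph. A leading class is fed by no other class of $K$, and, if $\kappa\ge1$, it is fed by $K^-$. Every other class of $K$ has character less than $\alpha$ and is fed by another class of $K$. So $\alpha$ is a semisimple eigenvalue of $A_K$ with right eigenvectors $\zeta_B$, and the other eigenvalues have smaller real parts. Let $K'$ be the union of the nonleading classes. Then $\pi_B$ is the normalized positive left eigenvector of $A_B$ on $B$, and it vanishes on the other leading classes. On $K'$ it equals $(\pi_B)_BA_{BK'}\int_0^\infty e^{t(A_{K'}-\alpha I)}dt$. All the claims follow.
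\end{proof}

For a level $K$, define
\[
V_K(t)=\sum_{s\notin K}\cI Z_s(t)A_{sK}+M(t)_K.
\]
Only $K$ and lower levels contribute to $V_K$. Solving~\eqref{eq: evolution} on $K$ gives
\begin{equation}\label{eq: voc}
Z_K(t)=Z_K(0)e^{tA_K}+V_K(t)+\int_0^tV_K(r)A_Ke^{(t-r)A_K}\,dr.
\end{equation}
Lemma~\ref{lem: level} and induction over the levels give $\E Z_K(t)=O((1+t)^\kappa e^{\alpha t})$. Apply Markov's inequality and the Borel--Cantelli lemma to the monotone process $\Lambda_s$, along the integers if $\alpha>0$ and along the powers of two if $\alpha=0$. Together with Lemma~\ref{lem: levy}, this shows that almost surely, for $s\in K$,
\begin{equation}\label{eq: apriori}
\begin{aligned}
\Lambda_s(t)&=O(e^{(\alpha+\eps)t}),&M_s(t)&=O(e^{(\alpha/2+\eps)t})&&\text{if }\alpha>0,\\
\Lambda_s(t)&=O(t^{\kappa+1+\eps}),&M_s(t)&=O(t^{(\kappa+1)/2+\eps})&&\text{if }\alpha=0.
\end{aligned}
\end{equation}

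\section{Rates of color counts}\label{sec: rates}

We begin with the levels which grow exponentially.

\begin{prop}\label{prop: exp}
Let $K$ be a level $(\alpha,\kappa)$ with $\alpha>0$. Almost surely on $E_S$, the vector $t^{-\kappa}e^{-\alpha t}Z_K(t)$ converges to a finite vector $w_K$ with positive coordinates. If $\kappa=0$, then $w_K=\sum_BW_B\pi_B$, where $B$ runs over the leading classes and $W_B=\lim e^{-\alpha t}Z(t)\zeta_B$. If $\kappa\ge1$, then $w_K=\kappa^{-1}w_{K^-}H_K$.
\end{prop}

\begin{proof}
If $\kappa=0$, then $V_K(t)=O(e^{(\alpha-\delta)t})$ by~\eqref{eq: apriori}. Dominated convergence in~\eqref{eq: voc} shows that $e^{-\alpha t}Z_K(t)$ converges to a vector fixed by $P_K$. If $\kappa\ge1$, induction gives
\[
V_K(t)=(\alpha^{-1}w_{K^-}A_{K^-K}+o(1))\,t^{\kappa-1}e^{\alpha t},
\]
and the formula for $w_K$ follows from~\eqref{eq: voc}, as $A_KP_K=\alpha P_K$. By Lemma~\ref{lem: level}, it remains to show that $W_B>0$ on $E_S$ when $\kappa=0$.

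Put $Y=Z\zeta_B$. Draws of types outside $B$ do not decrease $Y$. Draws of types in $B$ give $Y$ the drift $\alpha Y$, through jumps which are bounded below and square integrable. Hence, for $0<\theta\le1$, the drift of $e^{-\theta Y}$ is at most $e^{-\theta Y}(-\alpha\theta+c\theta^2)Y$. Fix $t$, and let $\theta(\cdot)$ solve $\theta'=-\alpha\theta+c\theta^2$ with $\theta(t)=\theta_0=\min\{1,\alpha/(2c)\}$. Then $\theta(r)=O(e^{-\alpha r})$, and $e^{-\theta(r)Y(r)}$, $r\ge t$, is a bounded supermartingale. It tends to one on $\{W_B=0\}$. So
\[
\Prob(W_B=0\mid\cF_t)\le e^{-\theta_0Y(t)}.
\]
By L\'evy's zero-one law, $Y(t)\to0$ almost surely on $\{W_B=0\}$. Then the discrete types of $B$ vanish eventually and its permanent types are never present. This is impossible on $E_S$.
\end{proof}

Now write $K_\kappa$ for the level $(0,\kappa)$, and $H_\kappa$ for $H_{K_\kappa}$. These levels are fed only by each other. The leading classes of $K_0$ are conservative sources. Hence
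\[
\bar z=Z_{K_0}(t)P_{K_0}
\]
is a positive vector which does not depend on $t$. For the original process, without the restart, $\bar z$ is the eventual value of this expression on $E_S$.

\begin{lem}\label{lem: stat}
The Markov process $Z_{K_0}$ has a stationary law $\Pi$ with mean $\bar z$, which depends on the starting point only through $\bar z$. For all starting points $z$ with the given $\bar z$,
\[
\|\Prob_z(Z_{K_0}(t)\in\cdot)-\Pi\|_{TV}\le c(1+|z|)e^{-\delta t},\qquad\E_z|Z_{K_0}(t)|\le c(1+|z|e^{-\delta t}).
\]
\end{lem}

\begin{proof}
The second bound follows from Lemma~\ref{lem: level}. The counts in the leading classes form a finite irreducible Markov chain. They send immigrants, at a bounded mean rate, to the remaining types of $K_0$, which are discrete. Each immigrant starts an independent family whose mean size at age $r$ is $O(e^{-\delta r})$.

Take two copies, started from $z$ and $z'$. Run their leading parts independently until they meet, and afterwards give them the same moves and the same immigrant families. They can differ at time $t$ in only two ways. Either the leading parts have not met by time $t/2$, or a family which was present initially or arrived before $t/2$ is still alive. This has probability at most $c(1+|z|+|z'|)e^{-\delta t}$.

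Taking $z'$ distributed as $Z_{K_0}(r)$ shows that the laws converge in total variation, at the stated rate. The limit $\Pi$ is stationary and has a finite mean by Fatou's lemma. By Lemma~\ref{lem: level}, this mean is $\bar z$.
\end{proof}

For $K=K_\kappa$, put $\Delta_K=Z_K(I-P_K)$. Let $\omega_K(t)$ be the supremum of $|V_K(r)-V_K(r')|$ over $r,r'\le t$ with $|r-r'|\le1$. The function $Q(t)=e^{tA_K}-P_K$ and its derivative decay exponentially. From~\eqref{eq: voc},
\begin{align*}
Z_K(t)P_K&=Z_K(0)P_K+V_K(t)P_K,\\
\Delta_K(t)&=(Z_K(0)+V_K(t))Q(t)-\int_0^t(V_K(t)-V_K(r))Q'(t-r)\,dr,\\
\cI\Delta_K(t)&=\int_0^t(Z_K(0)+V_K(r))Q(t-r)\,dr.
\end{align*}
Consequently,
\begin{equation}\label{eq: filter}
|\Delta_K(t)|\le c(1+\omega_K(t)),\qquad|Z_K(t)|+|\cI\Delta_K(t)|\le c\Bigl(1+\sup_{r\le t}|V_K(r)|\Bigr).
\end{equation}
Combining this with~\eqref{eq: apriori}, we get almost surely
\begin{equation}\label{eq: poly}
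Z_{K_\kappa}(t)=O(t^{\max\{\kappa,1/2\}+\eps}),\qquad\cI Z_{K_0}(t)=\bar zt+O(t^{1/2+\eps}),\qquad\cI\Delta_{K_1}(t)=O(t^{1+\eps}).
\end{equation}

The levels $K_\kappa$ with $\kappa\ge1$ are all driven by the leading classes of $K_1$. Let $\cB$ be the set of these classes. For $B\in\cB$, put
\[
Y_B=Z\zeta_B,\qquad\iota_B=\bar zA_{K_0K_1}\zeta_B>0,\qquad\sigma_B^2=\sum_{s\in B}b_s(\pi_B)_s\E(\eta_s\zeta_B)^2.
\]
Thus $\sigma_B>0$ exactly when $B$ is diffusive. For $\kappa\ge1$, define the error $\cE_\kappa$ by
\begin{equation}\label{eq: approx}
Z_{K_\kappa}(t)=\sum_{B\in\cB}\cI^{\kappa-1}Y_B(t)\,\pi_BH_2\cdots H_\kappa+\cE_\kappa(t),
\end{equation}
where an empty product is the identity.

\begin{prop}\label{prop: poly}
\begin{enumerate}
\item For conservative $B\in\cB$, we have $Y_B(t)=\iota_Bt+O(t^{1/2+\eps})$ almost surely. For every $B\in\cB$, almost surely $\cI Y_B(t)\ge t^{2-\eps}$ for all large $t$.
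\item If $\kappa\ge2$, then $\cE_\kappa(t)=O(t^{\kappa-1/2+\eps})$ almost surely.
\item We have $L^{-1}\sup_{t\le L}|\cE_1(t)|\to0$ in probability. If $s\in K_1$ cannot be reached from a diffusive class of $\cB$, then $\cE_1(t)_s=o(t)$ almost surely.
\end{enumerate}
\end{prop}

\begin{proof}
(i) A class $B\in\cB$ is fed from outside only by $K_0$. So~\eqref{eq: evolution}, \eqref{eq: apriori} and~\eqref{eq: poly} give
\[
Y_B(t)=\iota_Bt+O(t^{1/2+\eps})+\sum_{s\in B}M_s(t)\zeta_B.
\]
The sum vanishes if $B$ is conservative. In general, $\Lambda_s\le c\,\cI Y_B$ for $s\in B$. Suppose that $\cI Y_B(t)<t^{2-\eps}$ along a sequence $t\to\infty$. By Lemma~\ref{lem: levy}, the sum is then $o(t)$ uniformly on $[0,t]$ along this sequence. Integration gives $\cI Y_B(t)\sim\iota_Bt^2/2$, a contradiction.

(ii) By~\eqref{eq: apriori},
\[
V_{K_\kappa}(t)=\cI Z_{K_{\kappa-1}}(t)A_{K_{\kappa-1}K_\kappa}+O(t^{\kappa-1/2+\eps}).
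\]
By~\eqref{eq: poly}, it follows that $\omega_{K_\kappa}(t)=O(t^{\kappa-1/2+\eps})$. So~\eqref{eq: filter} gives
\[
Z_{K_\kappa}(t)=\cI Z_{K_{\kappa-1}}(t)H_\kappa+O(t^{\kappa-1/2+\eps}).
\]
Since $\cE_1=\Delta_{K_1}$, the last bound in~\eqref{eq: poly} proves the claim for $\kappa=2$. The rest follows by induction.

(iii) By~\eqref{eq: filter}, it suffices to bound $\omega_{K_1}(L)$. The types of $K_0$ contribute $O(L^{1/2+\eps})$ to it. Let $s\in K_1$. By~\eqref{eq: poly}, for large $L$, the increments of $\Lambda_s$ over unit intervals in $[0,L]$ are at most $L^{4/3}$. Fix $x\ge1$ and apply Lemma~\ref{lem: levy} with $U=xL^2$. It shows that the increments of $M_s$ over these intervals are $o(L)$, almost surely, as $L\to\infty$ through values for which $\Lambda_s(L)\le xL^2$. Since $\E\Lambda_s(L)=O(L^2)$, the first claim follows.

For the second claim, keep only the types from which $s$ can be reached. They evolve autonomously and have the same rate pairs, and now all classes of $\cB$ are conservative. By (i) and~\eqref{eq: poly}, $\cI Z_{K_1}(L)=O(L^2)$ almost surely. So the preceding argument gives almost sure convergence.
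\end{proof}

On an extension of the probability space, let $X_B$, $B\in\cB$, solve
\begin{equation}\label{eq: besq}
dX_B=\iota_B\,dt+\sigma_B\sqrt{X_B}\,d\beta_B,\qquad X_B(0)=0,
\end{equation}
where the $\beta_B$ are independent Brownian motions, independent of $\cF_\infty$. If $B$ is conservative, $X_B(t)=\iota_Bt$. If $B$ is diffusive, $X_B$ is a multiple of a squared Bessel process, and $X_B(t)$ has the gamma law with shape $2\iota_B/\sigma_B^2$ and scale $\sigma_B^2t/2$. In both cases, $X_B(t)>0$ almost surely for each $t>0$, and $X_B(x\,\cdot)$ has the same law as $xX_B$ for each $x>0$.

\begin{prop}\label{prop: diffusion}
As $L\to\infty$, jointly for all $\kappa\ge1$ and stably on $E_S$,
\[
L^{-\kappa}Z_{K_\kappa}(L\,\cdot)\to\sum_{B\in\cB}\cI^{\kappa-1}X_B\,\pi_BH_2\cdots H_\kappa
\]
in the topology of locally uniform convergence.
\end{prop}

\begin{proof}
By Proposition~\ref{prop: poly}, it is enough to show that the processes $Y_B^L(t)=Y_B(Lt)/L$ converge jointly to the $X_B$. We use Theorem~7.4.1 of \citet{EK}. For semimartingales with continuous drifts and continuous predictable covariations, it gives convergence to a diffusion with continuous coefficients under the following conditions. The initial values converge, the limiting martingale problem is well posed, and the largest jump on a bounded interval tends to zero in $L^2$. Moreover, the drifts and covariations differ by $o(1)$, locally uniformly in probability, from the integrals of the limiting coefficients along the path.

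The system~\eqref{eq: besq}, with $\sqrt{X_B^+}$ in place of $\sqrt{X_B}$, is well posed by the Yamada--Watanabe theorem. The drift of $Y_B^L$ converges to $\iota_Bt$ by~\eqref{eq: poly}. Only draws from $K_0\cup B$ change $Y_B$, and those from $K_0$ contribute $O(L^{-1+\eps})$ to the covariations. For $s\in B$,~\eqref{eq: poly} gives
\[
\Lambda_s(t)=b_s(\pi_B)_s\,\cI Y_B(t)+O(t^{1+\eps}).
\]
So the covariation of $Y_B^L$ and $Y_{B'}^L$ is $1_{\{B=B'\}}\sigma_B^2\,\cI Y_B^L+o(1)$. Finally, the expected number of relevant draws on a bounded interval is $O(L^2)$. Hence the mean square of the largest jump is at most $\eps^2+c\sum_s\E[|\eta_s|^2;|\eta_s|>\delta\eps L]$, which tends to $\eps^2$.

This proves convergence in law from every starting point, with a limit which depends only on $\bar z$. By the Markov property, the convergence also holds conditionally on $\cF_t$ for each $t$. Therefore it is stable.
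\end{proof}

\section{Identification of the limits}\label{sec: main}

Let $(\lambda,d)$ be the rate pair of the counter. The counter has character zero and is fed by all active types, so $(\lambda,d)$ is the largest rate pair. If $\lambda=0$, then $d\ge1$ and the highest level containing an active type is $K_{d-1}$. Put
\[
L_n=\begin{cases}\lambda^{-1}\log n,&\text{if }\lambda>0,\\ n^{1/d},&\text{if }\lambda=0.\end{cases}
\]
When $\lambda>0$, write $w_*$ for the limit of $t^{-d}e^{-\lambda t}N(t)$.

The \emph{rate pair of a color} $j$ is the largest rate pair among the types $s\in S$ with $\Gamma_{sj}>0$. If there is no such type, then $C_{n,j}=0$ eventually on $E_S$. Otherwise, let $K$ be the corresponding level and let $g_j$ be the $j$-th column of $\Gamma$ restricted to $K$. If the rate pair is $(0,\kappa)$ with $\kappa\ge1$, define
\[
q_{Bj}=\pi_BH_2\cdots H_\kappa g_j,\qquad X^{(j)}=\sum_{B\in\cB}q_{Bj}X_B,\qquad y_j=\cI^{\kappa-1}X^{(j)}.
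\]
By Lemma~\ref{lem: level}, the $q_{Bj}$ are nonnegative and not all zero. In fact, $q_{Bj}>0$ exactly when some path from $B$ to a type $s\in K_\kappa$ with $\Gamma_{sj}>0$ visits a leading class of each of $K_2,\ldots,K_\kappa$.

If $\lambda>0$, put $T=1$. If $\lambda=0$, the process $y_*$ is linear for $d=1$ and is the integral of an almost everywhere positive continuous process for $d\ge2$. So it is continuously differentiable and strictly increasing, and by scaling it is unbounded. In this case define $T$ by $y_*(T)=1$. Finally, let $Z^\infty$ have the law $\Pi$, independently of the $X_B$, given $\cF_\infty$.

\begin{thm}\label{thm: main}
Consider a tenable urn whose replacement vectors have finite variances. Let $S$ contain an active type and satisfy $\Prob(E_S)>0$. Then the following hold on $E_S$ for a color $j$ with rate pair $(\alpha,\kappa)$ and level $K$.
\begin{enumerate}
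\item If $\alpha>0$, then
\[
\frac{C_{n,j}}{n^{\alpha/\lambda}L_n^{\kappa-d\alpha/\lambda}}\to\frac{w_Kg_j}{w_*^{\alpha/\lambda}}\quad\text{almost surely.}
\]
\item If $\alpha=0$ and $\kappa\ge1$, then $C_{n,j}/L_n^\kappa\to y_j(T)$ stably.
\item If $\alpha=\kappa=0$ and $(\lambda,d)\ne(0,1)$, then $C_{n,j}\to Z^\infty g_j$ stably.
\item If $\alpha=\kappa=0$ and $(\lambda,d)=(0,1)$, then eventually $C_{n,j}=Z_{K_0}(\tau_n)g_j$, where, given $\bar z$, $Z_{K_0}(\tau_n)$ is a positive recurrent Markov chain with stationary law proportional to $(zb_{K_0})\Pi(dz)$. Thus $C_{n,j}$ converges in law along each residue class modulo the period of this chain.
\end{enumerate}
The limits in {\rm(i)} and {\rm(ii)} are almost surely finite and strictly positive. The convergences in {\rm(i)--(iii)} hold jointly for all colors.
\end{thm}

\begin{proof}
(i) Here $\lambda>0$. Proposition~\ref{prop: exp} and $N(\tau_n)=n$ give
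\begin{equation}\label{eq: tau}
\tau_n=s_n+\Theta+o(1),\qquad s_n=\frac{\log n-d\log\log n}{\lambda},\qquad\Theta=\frac{d\log\lambda-\log w_*}{\lambda}.
\end{equation}
Lower levels are negligible by Proposition~\ref{prop: exp} and~\eqref{eq: poly}. So $C_{n,j}\sim w_Kg_j\,\tau_n^\kappa e^{\alpha\tau_n}$, and (i) follows.

(ii) If $\lambda>0$, then $\tau_n/L_n\to1$ by~\eqref{eq: tau}. If $\lambda=0$, Proposition~\ref{prop: diffusion} gives $N(L_n\,\cdot)/n\to y_*$, and hence $\tau_n/L_n\to T$, jointly with the scaled counts. In both cases the limiting processes are continuous, and the convergence follows.

Positivity is clear if $\lambda>0$. For $\lambda=0$, let $T_u=y_*^{-1}(u)$. By scaling,
\begin{equation}\label{eq: scale}
y_j(T_u)\text{ has the same law as }u^{\kappa/d}y_j(T).
\end{equation}
The zeros of $y_j$ form a Lebesgue null set, and so does their image under the continuously differentiable map $y_*$. By Fubini's theorem, $y_j(T_u)>0$ almost surely for almost every $u$. By~\eqref{eq: scale}, this holds for $u=1$. The same argument applies to each coordinate of the limit in Proposition~\ref{prop: diffusion}.

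(iii) The difficulty is that $\tau_n$ depends on the path of $Z_{K_0}$. We show that $\tau_n$ can be predicted early enough for $Z_{K_0}$ to forget its state. Precisely, we find stopping times $\varrho_n$ and $\cF_{\varrho_n}$-measurable $h_n\ge1$ such that, in probability on $E_S$,
\begin{equation}\label{eq: predict}
\tau_n-\varrho_n-h_n\to0,\qquad h_n/L_n\to0,\qquad h_n/\log L_n\to\infty.
\end{equation}

Suppose that this has been done. By~\eqref{eq: poly}, $Z_{K_0}(\varrho_n)=O_P(L_n)$. So, by Lemma~\ref{lem: stat}, the conditional law of $Z_{K_0}(\varrho_n+h_n)$ given $\cF_{\varrho_n}$ tends to $\Pi$ in total variation. By the same lemma, the conditional probability of a draw from $K_0$ within time $\eps$ of $\varrho_n+h_n$ is at most $c\eps+o_P(1)$. Therefore $Z_{K_0}(\tau_n)=Z_{K_0}(\varrho_n+h_n)$ with probability tending to one. The scaled counts in (ii) differ by $o_P(1)$ from their values at time $\varrho_n$, which are $\cF_{\varrho_n}$-measurable. As $\varrho_n\to\infty$, this proves (iii) and the joint convergence.

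If $\lambda>0$, take $\varrho_n=s_n-\sqrt{s_n}$ and $h_n=\max\{1,\sqrt{s_n}+\Theta_n\}$. Here $\Theta_n$ is $\cF_{\varrho_n}$-measurable and converges to $\Theta$ in probability on $E_S$. Then~\eqref{eq: predict} follows from~\eqref{eq: tau}.

Now let $\lambda=0$ and $d\ge2$, and write $L=L_n$. Put $k=\lfloor L^{d-1}\log^2n\rfloor$ and $\varrho_n=\tau_{n-k}$. Since $k=o(n)$, we have $\varrho_n/L\to T$ jointly with the scaled counts. Hence $\Upsilon_n=Z(\varrho_n)b/L^{d-1}$ converges in law to a strictly positive limit. Let $e_*$ be the unit column vector of the counter, and put
\[
\varphi_n(h)=\E[N(\varrho_n+h)\mid\cF_{\varrho_n}]=Z(\varrho_n)e^{hA}e_*.
\]
Then $\varphi_n(0)=n-k$ and $\varphi_n'(h)=Z(\varrho_n)e^{hA}b$. We claim that
\begin{equation}\label{eq: slope}
\varphi_n'(h)=L^{d-1}(\Upsilon_n+o_P(1))\quad\text{uniformly for }h\le2\log^3n.
\end{equation}
Indeed, the types of $K_d$ are inactive and contribute nothing. The vector $L^{1-d}Z_{K_{d-1}}(\varrho_n)$ is within $o_P(1)$ of a vector fixed by $P_{K_{d-1}}$, and hence by all the matrices $e^{hA_{K_{d-1}}}$, which are bounded. The lower levels are $O_P(L^{d-3/2+\eps})$ by~\eqref{eq: poly}, while $e^{hA}$ grows only polynomially in $h$.

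Let $h_n$ be the first solution of $\varphi_n(h)=n$, truncated to $[1,\log^3n]$. By~\eqref{eq: slope}, $h_n=\log^2n/(\Upsilon_n+o_P(1))$, and
\[
\varphi_n(h_n\pm\eps)-n=\pm\eps L^{d-1}(\Upsilon_n+o_P(1)).
\]
On the other hand,
\[
N(\varrho_n+h)-\varphi_n(h)=\int_{\varrho_n}^{\varrho_n+h}dM(r)\,e^{(\varrho_n+h-r)A}e_*.
\]
For some fixed $p$, its conditional variance is at most $c(1+h)^p(\varphi_n(h)-\varphi_n(0))$. For $h=h_n\pm\eps$, this is $o_P(L^{2(d-1)})$. By Chebyshev's inequality,
\[
N(\varrho_n+h_n-\eps)<n<N(\varrho_n+h_n+\eps)
\]
with probability tending to one. This proves~\eqref{eq: predict}.

(iv) All active types are now in $K_0$, so $Z_{K_0}(\tau_n)$ is the chain of states of $Z_{K_0}$ after successive draws. By Lemma~\ref{lem: stat}, it almost surely enters the support of $\Pi$, which is a single closed class. The measure $(zb_{K_0})\Pi(dz)$ is invariant for this chain, and it is finite because $\Pi$ has a finite mean.
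\end{proof}

It remains to decide when the convergence in part (ii) is a strong law.

\begin{defn}
A color $j$ with rate pair $(0,\kappa)$, $\kappa\ge1$, is \emph{calm} if $q_{Bj}=0$ for every diffusive $B\in\cB$.
\end{defn}

\noindent Equivalently, $X^{(j)}$ is linear. If $j$ is not calm, $X^{(j)}$ has positive quadratic variation on every interval.

\begin{thm}\label{thm: strong}
In the setting of Theorem~\ref{thm: main}, let $j$ have the rate pair $(0,\kappa)$ with $\kappa\ge1$. Consider the following conditions.
\begin{itemize}
\item[(a)] $\lambda>0$ and $j$ is calm.
\item[(b)] $\lambda=0$ and both $j$ and the counter are calm.
\item[(c)] $\lambda=0$, $\kappa=d$, and there is an $x>0$ such that $q_{Bj}=xq_{B*}$ for all diffusive $B\in\cB$ and $\sum_{B\in\cB}(q_{Bj}-xq_{B*})\iota_B=0$.
\end{itemize}
On the part of $E_S$ where one of them holds, $C_{n,j}/L_n^\kappa$ converges almost surely. On the rest of $E_S$, there is no event of positive probability on which $C_{n,j}/r_n$ converges in probability to a positive finite limit, for any choice of constants $r_n$.
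\end{thm}

\begin{proof}
Write $C_j(t)=(Z(t)\Gamma)_j$. If $j$ is calm, then~\eqref{eq: poly}, \eqref{eq: approx} and Proposition~\ref{prop: poly} give
\[
t^{-\kappa}C_j(t)\to\frac1{\kappa!}\sum_Bq_{Bj}\iota_B\quad\text{almost surely.}
\]
This settles (a), by~\eqref{eq: tau}. Applied to the counter as well, it settles (b). If $(\lambda,d)=(0,1)$, the types of $K_1$ are inactive, so every class of $\cB$ is conservative and (b) holds.

Next, whenever $\lambda=0$,
\begin{equation}\label{eq: lower}
N(t)\ge t^{d-\eps}\quad\text{for all large $t$, almost surely.}
\end{equation}
For $d=1$ this was just shown. For $d\ge2$, it follows from~\eqref{eq: approx} and Proposition~\ref{prop: poly}, since $\cI^{d-1}Y_B(t)\ge c\,t^{d-2}\cI Y_B(t/2)$. Now suppose that (c) holds and $d\ge2$. In~\eqref{eq: approx}, the diffusive terms of $C_j-xN$ cancel exactly, and the conservative terms cancel to first order. So Proposition~\ref{prop: poly} gives $C_j(t)-xN(t)=O(t^{d-1/2+\eps})$. By~\eqref{eq: lower}, $C_{n,j}/n\to x$ almost surely.

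For the converse, suppose that $C_{n,j}/r_n$ converges in probability to a positive finite limit on an event $F\subset E_S$ of positive probability. Theorem~\ref{thm: main}(ii) forces $r_n/L_n^\kappa$ to stay in a compact subset of $(0,\infty)$. So $C_{n,j}/L_n^\kappa$ converges in probability on $F$ along a subsequence. Hence, on $F$, the conditional law of the stable limit $y_j(T)$ given $\cF_\infty$ is a point mass. Fix the $\iota_B$ accordingly, so that $y_j(T)$ is a constant $x>0$.

If $\lambda>0$, or if the counter is calm, then $T$ is constant. By scaling and continuity, $y_j(t)$ is then a constant multiple of $t^\kappa$. So $X^{(j)}$ is linear, and (a) or (b) holds.

Otherwise,~\eqref{eq: scale} and continuity give $y_j=xy_*^{\kappa/d}$ identically. If $\kappa=d$, differentiating $d-1$ times gives $X^{(j)}=xX^{(*)}$. Comparing quadratic variations and drifts, we get (c). If $\kappa<d$, then $y_j$ has $d-1\ge\kappa$ continuous derivatives on $(0,\infty)$, since $y_*$ does. So $X^{(j)}$ is continuously differentiable there, and $j$ is calm. But then $y_j$, and with it $y_*$, is a monomial, although the counter is not calm. This is a contradiction.
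\end{proof}

\begin{cor}\label{cor: slln}
For every tenable urn with finite variances, $C_{n,j}/n$ converges almost surely for each active color $j$. If the urn is balanced, this holds for all colors.
\end{cor}

\begin{proof}
If the urn stops, the limit is zero. On $E_S$ with $\lambda>0$, every rate pair is at most $(\lambda,d)$. So Theorem~\ref{thm: main}(i) and~\eqref{eq: poly} give the convergence for all colors. If $\lambda=0$, an active color is made up of active types, and these lie in $K_0\cup\cdots\cup K_{d-1}$. By~\eqref{eq: poly} and~\eqref{eq: lower}, their counts are $o(N(t))$. In a balanced urn which does not stop, $C_na$ grows linearly in $n$, so the case $\lambda=0$ does not occur.
\end{proof}

\begin{rem}
If the replacements are nonnegative, all types are permanent and no class is diffusive. Then $\cS$ is nonrandom, the colors of $K_0$ are constant, and all limits in Theorem~\ref{thm: main} hold almost surely. For balanced nonrandom matrices, this gives back the almost sure rates of \citet{DM}. A nonrandom matrix whose negative entries lie on the diagonal has no diffusive class either, because then $b_s\eta_s\zeta_B=\mu_B(\zeta_B)_s$ for $s\in B$. So, for nonrandom matrices, the failure described in Theorem~\ref{thm: strong} requires the removal of colors other than the drawn one.
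\end{rem}

\begin{exmp}
Let all activities be one, let $C_0=(m,0,0,0)$ with $m>0$, and let
\[
R=\begin{pmatrix}0&1&1&0\\0&-1&-1&4\\0&1&1&0\\0&0&0&2\end{pmatrix}.
\]
This urn is balanced. It is tenable because $C_{n,2}=C_{n,3}$. A pair of balls of colors $2$ and $3$ is a discrete type of activity two, whose count changes by $\pm1$ with equal probabilities when it is drawn. It forms a diffusive class with $\iota=m$ and $\sigma^2=2$, and $\lambda=2$. Hence $2C_{n,2}/\log n$ converges in distribution to the gamma law with shape $m$ and scale one, and no scaling of $C_{n,2}$ gives a strong law with a positive limit.

If the last row and column are deleted, then $(\lambda,d)=(0,2)$ and $y_*=2\cI X$. The process $u\mapsto X(T_u)$ is a Bessel process of dimension $m+1$. So $C_{n,2}^2/n$ converges in distribution to the chi-square law with $m+1$ degrees of freedom.
\end{exmp}

\end{document}
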